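\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\0}{\varnothing}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Ball}{\mathbf{Ball}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sl}{\operatorname{Sl}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\BS}{\mathtt{BaireSHIFT}}
\newcommand{\BAIRE}{\mathtt{BAIRE}}
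\newcommand{\BOREL}{\mathtt{BOREL}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Baire Measurable Colorings with Finitely Many Colors and Finitely Many Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernshteyn proved that if a free action of a countably infinite group is not generically smooth, then the coloring problems with countably many colors that it solves Baire measurably form a complete analytic set. We show that two colors suffice, for every such group and action. We then determine the exact complexity for subshifts of finite type, or locally checkable labeling problems, on $\Z^d$ with $d\geq2$. Baire measurable solvability on the shift is $\Sigma^1_1$-complete, Baire measurable solvability on all free actions is $\Pi^1_2$-complete, and Borel solvability is $\Sigma^1_2$-complete. In particular, the last two notions differ, which settles a problem left open by Berlow, Bernshteyn, Lyons, and Weilacher.
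\end{abstract}

\maketitle

\section{Introduction}

\noindent A coloring problem with finitely many colors and local constraints can be solved on an infinite graph as soon as it can be solved on all finite subgraphs. This test fails once the solution has to be Borel or Baire measurable, and much of descriptive combinatorics \cite{KST99} is a search for substitutes. To find out how complicated a substitute must be, one can locate the set of solvable problems in the projective hierarchy.

Bernshteyn \cite[Theorem~2.3]{Ber21} did this for problems given by subshifts of $\N^\G$, where $\G$ is a countably infinite group. For each free action that is not generically smooth, the problems with a Baire measurable solution form a complete analytic set. His argument needs infinitely many colors: it rests on subshifts in which every coloring uses some color exactly once, and no nonempty compact subshift has this property. Our first result, Theorem~\ref{theo:two}, gives the same conclusion with two colors.

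Most problems met in practice, such as proper coloring and perfect matching, also have only finitely many rules. They are the \emph{subshifts of finite type}, also called \emph{locally checkable labeling problems}. Their Baire measurable theory is well understood on $\Z$ \cite{GR21a} and on regular trees \cite{BCG21}. On $\Z^2$, continuous solvability is $\Sigma^0_1$-complete \cite{GJKS18}, but much less is known about the other notions. Berlow, Bernshteyn, Lyons, and Weilacher \cite{BBLW25} showed that on $\Z^d$, $d\geq 2$, a problem may be Baire measurably solvable on the shift without being so on all free actions. They left open whether Baire measurable solvability on all free actions implies Borel solvability; see also \cite{GR21b}. Weilacher \cite{Wei26} separated the finite Baire classes of solutions on free groups. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV21} proved that Borel $3$-colorability is $\mathbf{\Sigma}^1_2$-complete, but there the problem is fixed and the input is an infinite Borel graph.

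Our second result, Theorem~\ref{theo:sft}, gives the exact complexity of these three notions of solvability on $\Z^d$ when the input is a finite list of rules. They are complete for three different pointclasses. All three statements come from a single construction (Theorem~\ref{theo:red}): a subshift of finite type whose colorings must extract a real number from the action and solve a prescribed problem about that number.

\subsection*{Basic notation and terminology}

We identify $k\in\N$ with $\{0,\dots,k-1\}$. We write $\OO$ for the ring of $2$-adic integers, $e_1,e_2$ for the standard basis of $\R^2$, and $\|\cdot\|$ for the supremum norm. Our references are \cite{Kec95} for classical and \cite{Mos09} for effective descriptive set theory. A subset of $\N$ is \emph{complete} for a lightface pointclass if it lies in that class and every subset of $\N$ in the class is computably many-one reducible to it. We use freely that a Borel graph of maximum degree $d$ has a Borel proper $(d+1)$-coloring and a Borel maximal independent set \cite[Section~4]{KST99}.

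\section{Main definitions and statements of results}

\subsection{Groups, actions, and colorings}

Let $\G$ be a countably infinite group and $A$ a countable set of colors. The group acts on $A^\G$ by $(\gamma\cdot\omega)(\delta)=\omega(\delta\gamma)$, and a \emph{subshift} is a closed invariant subset of $A^\G$. The action on $2^\G$ is \emph{the shift} $\sigma$. Given an action on $X$ and $f\colon X\to A$, put $\pi_f(x)(\gamma)=f(\gamma\cdot x)$. We call $f$ an \emph{$\Omega$-coloring} if $\pi_f(X)\subseteq\Omega$. For a continuous action on a Polish space, a \emph{Baire measurable $\Omega$-coloring} is a Baire measurable $f$ such that $\pi_f^{-1}(\Omega)$ is comeager. Such an $f$ restricts to a Borel $\Omega$-coloring of an invariant comeager Borel set. The action is \emph{generically smooth} if some invariant comeager Borel set has a Borel transversal.

\subsection{A completeness result with two colors}

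Let $\Sh_0(\G,2)$ be the space of subshifts of $2^\G$ with the Vietoris topology. Let $\Sh_\BM(\alpha,2)$ consist of those $\Omega\in\Sh_0(\G,2)$ for which $\alpha$ has a Baire measurable $\Omega$-coloring.

\begin{theo}\label{theo:two}
Let $\alpha$ be a free continuous action of $\G$ on a Polish space. If $\alpha$ is not generically smooth, then $\Sh_\BM(\alpha,2)$ is complete analytic.
\end{theo}

Since $\Sh_0(\G,2)$ is a closed subspace of the space of subshifts of $\N^\G$ used in \cite{Ber21}, this implies the hardness assertion of \cite[Theorem~2.3]{Ber21}. The hypothesis is necessary, as a generically smooth free action can be colored by every nonempty subshift \cite[Lemma~4.7]{Ber21}. We prove Theorem~\ref{theo:two} in Section~\ref{sec:two}.

\subsection{Subshifts of finite type}

A \emph{subshift of finite type} (\emph{SFT}) is specified by a finite set $A$, a finite window $W\subseteq\G$, and a set $\mathcal A\subseteq A^W$. It consists of all $\omega\in A^\G$ with $(\gamma\cdot\omega)|W\in\mathcal A$ for every $\gamma$. With the names used in \cite{BBLW25}, an SFT $\Omega$ belongs to
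\begin{itemize}[label=--]
\item $\BS(\G)$ if $\sigma$ has a Baire measurable $\Omega$-coloring;
\item $\BAIRE(\G)$ if every free continuous action on a Polish space has one;
\item $\BOREL(\G)$ if every free Borel action on a standard Borel space has a Borel $\Omega$-coloring.
\end{itemize}
For $\G=\Z^d$ we code the triples $(A,W,\mathcal A)$ by integers and view these classes as subsets of $\N$.

\begin{theo}\label{theo:sft}
Let $d\geq2$. Then $\BS(\Z^d)$ is $\Sigma^1_1$-complete, $\BAIRE(\Z^d)$ is $\Pi^1_2$-complete, and $\BOREL(\Z^d)$ is $\Sigma^1_2$-complete.
\end{theo}

For $d=1$ the three classes coincide \cite{GR21a,BBLW25}, so the range of $d$ is optimal. The lower bounds come from the next theorem. A \emph{uniformization} of $P\subseteq2^\N\times\N^\N$ is a total function $2^\N\to\N^\N$ whose graph lies in $P$. An SFT on $\Z^2$ is regarded as an SFT on any larger group by keeping the same window.

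\begin{theo}\label{theo:red}
From an index of a $\Pi^0_1$ set $P\subseteq2^\N\times\N^\N$ one can compute an SFT $\Omega_P$ on $\Z^2$ such that, for every countable group $\G\geq\Z^2$,
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{i} $\Omega_P\in\BS(\G)$ if and only if $P\neq\0$;
\item\label{ii} $\Omega_P\in\BAIRE(\G)$ if and only if every section $P_z$, $z\in2^\N$, is nonempty;
\item\label{iii} $\Omega_P\in\BOREL(\G)$ if and only if $P$ has a Borel uniformization.
\end{enumerate}
Moreover, if every section is nonempty, then every free Borel action of $\G$ has an $\Omega_P$-coloring that is measurable for the $\sigma$-algebra generated by the analytic sets.
\end{theo}

By the last sentence, \ref{ii} also holds if $\BAIRE(\G)$ is defined using Borel actions on Polish spaces, as it is in \cite{BBLW25}. Sections~\ref{sec:grids} and~\ref{sec:tilings} prepare the proof of Theorem~\ref{theo:red}, which is given in Section~\ref{sec:red}. We deduce Theorem~\ref{theo:sft} in Section~\ref{sec:sft}.

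\subsection{Some corollaries}

The criterion in \cite[Theorem~2.10]{Ber21} describes $\BS(\G)$ by the existence of a countable object with an arithmetical property. By Theorem~\ref{theo:sft}, on $\Z^d$ with $d\geq2$ this existential quantifier cannot be removed, and no criterion of that form describes $\BAIRE(\Z^d)$. We also obtain the separation asked about in \cite{BBLW25}.

\begin{corl}
For every countable group $\G\geq\Z^2$ there is an SFT $\Omega\notin\BOREL(\G)$ such that every free Borel action of $\G$ on a Polish space has an $\Omega$-coloring that is both Baire measurable and universally measurable. In particular, $\BOREL(\Z^d)\neq\BAIRE(\Z^d)$ for $d\geq2$.
\end{corl}
\begin{proof}
The relation ``$y\notin\Delta^1_1(z)$'' on $2^\N\times2^\N$ is $\Sigma^1_1$, so it is the projection of a $\Pi^0_1$ set of triples $(z,y,u)$. Merging $y$ and $u$ gives a set $P$ with nonempty sections. A Borel uniformization of $P$ would be $\Delta^1_1(z)$ for some $z$, and so would its value at $z$, which is impossible. Take $\Omega=\Omega_P$.
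\end{proof}

\begin{remk}
We do not determine the complexity of the class of SFTs solvable $\mu$-measurably for every free action and every probability measure $\mu$. The proof of \ref{i} works unchanged with a Bernoulli measure in place of category. Applied to sets $P=2^\N\times Q$, it shows together with \ref{iii} that this class is $\Sigma^1_1$-hard on $\Z^d$, $d\geq 2$.
\end{remk}

\section{Proof of Theorem~\ref{theo:two}}\label{sec:two}

\noindent Fix a free continuous action $\alpha$ of $\G$ on a Polish space $X$ that is not generically smooth.

\subsection{Recurrence and syndetic sets}

\begin{lemma}\label{lemma:rec}
There is a nonempty invariant open set $X_0$ such that for every nonempty open $U\subseteq X_0$ and $m\geq1$, some $m$-element set $T\subseteq\G$ satisfies $\bigcap_{t\in T}t^{-1}U\neq\0$.
\end{lemma}
\begin{proof}
Call an open set \emph{wandering} if its translates are pairwise disjoint, and let $O$ be the union of all such sets. If $V_0,V_1,\dots$ are wandering and cover $O$, then $\bigcup_i(V_i\setminus\bigcup_{j<i}\G V_j)$ is a Borel transversal of $O$. Hence $O$ is not dense. Put $X_0=X\setminus\overline O$.

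The set $T=\{\mathbf 1\}$ works for $m=1$, so it suffices to double a given $T$. By freeness, $\bigcap_{t\in T}t^{-1}U$ has a nonempty open subset $V$ with $V\cap\gamma^{-1}V=\0$ for all $\gamma\in T^{-1}T\setminus\{\mathbf1\}$. As $V$ is not wandering, $V\cap\gamma^{-1}V\neq\0$ for some $\gamma\notin T^{-1}T$. Then $T\cup T\gamma$ works and has size $2|T|$.
\end{proof}

A set $A\subseteq X$ is \emph{$B$-syndetic}, for finite $B\subseteq\G$, if it meets $B\cdot x$ for every $x\in X$.

\begin{lemma}\label{lemma:synd}
There are pairwise disjoint Borel sets $A_c\subseteq X$ and finite sets $B_c\subseteq\G$, for $c\in\N$, such that $A_c$ is $B_c$-syndetic.
\end{lemma}
\begin{proof}
It suffices to split a $B$-syndetic Borel set $A$ into two syndetic Borel sets. Choose $\gamma$ with $B\cap B\gamma=\0$ and let $F=B\cup B\gamma$. Each set $F\cdot x$ contains at least two points of $A$. Take a Borel set $A'\subseteq A$ that is maximal subject to $|A'\cap F\cdot x|\leq1$ for all $x$. Then $A\setminus A'$ is $F$-syndetic and $A'$ is $FF^{-1}B$-syndetic.
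\end{proof}

\subsection{A family of subshifts}

Let $(U_n)_{n\in\N}$ be a basis of $X_0$ consisting of nonempty sets. Choose integers $k_{c,n}\geq3$ such that
\begin{equation}\label{eq:k}
\sum_n2|B_c|^2\,k_{c,n}\,2^{-k_{c,n}/2}\leq\frac1{10}\qquad\text{for each }c.
\end{equation}
By Lemma~\ref{lemma:rec}, there are sets $T_{c,n}$ of size $2|B_c|k_{c,n}$ with $\bigcap_{t\in T_{c,n}}t^{-1}U_n\neq\0$. Let $Z_{c,n}$ be the subshift of all $\omega\in2^\G$ such that for every $\gamma\in\G$ there is $b\in B_c$ for which $\omega$ is not constant on $bT_{c,n}\gamma$. Put $Z_c=\bigcap_nZ_{c,n}$.

\begin{lemma}\label{lemma:hard}
If $f\colon X\to2$ is Baire measurable, then $\pi_f^{-1}(\bigcup_cZ_c)$ is not comeager.
\end{lemma}
\begin{proof}
Otherwise there are $c$, $n$, and $\phi\colon B_c\to2$ such that $\{x:\pi_f(x)\in Z_c,\ \pi_f(x)|B_c=\phi\}$ is comeager in $U_n$. By the choice of $T_{c,n}$, there is $x$ such that this set contains $t\cdot x$ for all $t\in T_{c,n}$. Then $\pi_f(x)\in Z_{c,n}$, although $f(bt\cdot x)=\phi(b)$ for all $b\in B_c$ and $t\in T_{c,n}$. This is a contradiction.
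\end{proof}

For $h\in(\N\cup\{\infty\})^\N$, let $\Omega_h=\bigcap\{Z_{c,n}:c\in\N,\ n<h_c\}$. We need the following fact \cite[Theorem~4.8(b)]{CJMST23}, which builds on \cite{CM16}: \emph{for a locally finite Borel graph on a Polish space, some comeager Borel set splits into two Borel sets, each inducing a subgraph with finite components.} Combining it with the Local Lemma is an idea of Bernshteyn and Weilacher \cite{BW23}. For subshifts built with the Local Lemma, see \cite{ABT19}.

\begin{lemma}\label{lemma:easy}
If $h\in\N^\N$, then $\alpha$ has a Baire measurable $\Omega_h$-coloring.
\end{lemma}
\begin{proof}
For each $c$ we color $A_c$ so as to satisfy $Z_{c,n}$ for all $n<h_c$, whatever the colors outside $A_c$ are. This suffices because the sets $A_c$ are disjoint.

Join two distinct points if they lie in a common set $B_cT_{c,n}\cdot x$ with $n<h_c$. This Borel graph is locally finite. Let $Y_0\sqcup Y_1$ be a comeager set as in the fact above; we may assume it is invariant. Take $x\in Y_0\cup Y_1$ and $n<h_c$. For each $t\in T_{c,n}$ there are $b\in B_c$ and $i<2$ with $bt\cdot x\in A_c\cap Y_i$. So for some $b$ and $i$ we can choose, in a Borel way, a set
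\[
e(n,x)\subseteq(bT_{c,n}\cdot x)\cap A_c\cap Y_i\qquad\text{with }|e(n,x)|=k_{c,n}.
\]
It lies in one finite component of $Y_i$. It remains to $2$-color each such component so that none of these sets is monochromatic, since we can then select the least such coloring using a Borel linear order on $X$.

Color a component uniformly at random, and give a set $e$ the weight $\eta_e=2^{-|e|/2}$. A point lies in $e(n,x)$ for at most $|B_c||T_{c,n}|$ values of $x$. By \eqref{eq:k}, the sets containing a given point therefore have total weight at most $1/10$. As $|e|\geq3$,
\[
\eta_e\prod_{e'\cap e\neq\0}(1-\eta_{e'})\geq2^{-|e|/2}(9/10)^{|e|}\geq2^{1-|e|}=\mathbb P[e\text{ is monochromatic}].
\]
The general Lov\'asz Local Lemma \cite[Lemma~5.1.1]{AS16} now gives the required coloring.
\end{proof}

\subsection{A reduction from trees}

As in \cite{Ber21}, we finish by taking unions over compact sets of parameters.

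\begin{proof}[Proof of Theorem~\ref{theo:two}]
The set $\Sh_\BM(\alpha,2)$ is analytic by \cite[Corollary~4.5]{Ber21}. For a tree $\mathcal T\subseteq\N^{<\N}$, let $K_{\mathcal T}$ consist of those $h$ all of whose initial segments in $\N^{<\N}$ belong to $\mathcal T$. Put $\Omega_{\mathcal T}=\bigcup_{h\in K_{\mathcal T}}\Omega_h$. Give $\N\cup\{\infty\}$ the topology of the one-point compactification. The conditions ``$n<h_c$'' and ``$s\subset h$'', for $s\in\N^{<\N}$, are clopen, so
\[
\{(\mathcal T,h,\omega):h\in K_{\mathcal T},\ \omega\in\Omega_h\}
\]
is compact. Hence $\Omega_{\mathcal T}$ is a subshift, and for each finite partial coloring $\phi$, the trees $\mathcal T$ such that $\phi$ extends to a member of $\Omega_{\mathcal T}$ form a closed set. Thus $\mathcal T\mapsto\Omega_{\mathcal T}$ is Borel.

If $\mathcal T$ has an infinite branch, then $\Omega_{\mathcal T}\in\Sh_\BM(\alpha,2)$ by Lemma~\ref{lemma:easy}. Otherwise every $h\in K_{\mathcal T}$ takes the value $\infty$, so $\Omega_{\mathcal T}\subseteq\bigcup_cZ_c$, and $\Omega_{\mathcal T}\notin\Sh_\BM(\alpha,2)$ by Lemma~\ref{lemma:hard}. This is a Borel reduction from the set of ill-founded trees. Finally, an analytic set that is complete under Borel reductions is complete under continuous ones \cite{Kec97}.
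\end{proof}

\section{Distorted grids}\label{sec:grids}

\noindent Tilings that carry computations are rigid, and we cannot expect to place them directly on the orbits of a free action. We will place them on a slightly distorted copy of $\Z^2$ inside each orbit. Actions of $\Z^2$ are written additively. For $x,y$ in the same orbit of a free action, $y-x$ is the vector from $x$ to $y$, and distances are measured by $\|y-x\|$.

\begin{defn}\label{defn:grid}
Let $\Z^2$ act freely on $X$. A \emph{grid} is a set $G\subseteq X$ with commuting permutations $S_1,S_2$, generating an action $p\mapsto S^p$ of $\Z^2$ on $G$, such that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\|S_ix-x-100e_i\|\leq10$ for all $x\in G$ and $i=1,2$;
\item\label{G2} every point of $X$ is within distance $100$ of $G$;
\item\label{G3} any two points of $G$ within distance $300$ lie in the same $S$-orbit.
\end{enumerate}
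A \emph{coordinate} on the grid is a map $\zeta\colon G\to\OO^2$ with $\zeta(S^px)=\zeta(x)+p$. A point of $\OO^2$ is \emph{regular} if neither of its entries lies in $\Z$, and a coordinate is \emph{regular} if all its values are.
\end{defn}

Condition \ref{G1} gives
\begin{equation}\label{eq:sep}
\|S^px-x\|\geq80\|p\|.
\end{equation}
So $S$ is free, and \ref{G3} involves only $\|p\|\leq3$. Consequently, if we record at each point whether it lies in $G$ and, if so, the vectors $S_ix-x$, then grids are exactly the colorings by a certain SFT. By \ref{G2} and \ref{G3}, $G$ meets each orbit in exactly one $S$-orbit.

\begin{prop}\label{prop:grid}
Every free Borel action of $\Z^2$ has a Borel grid with a regular Borel coordinate.
\end{prop}

Slutsky \cite{Slu23} constructed bi-Lipschitz integer grids in free Borel flows; we need the $2$-adic coordinate in addition. The markers below are those of Boykin and Jackson \cite{BJ07}; see also \cite[Appendix~A]{MU17}.

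Let $\Sol=\varprojlim\R^2/2^k\Z^2$. This group contains $\R^2$ (with a continuous inclusion) and $\OO^2$, and we have $\Sol=\R^2+\OO^2$ and $\R^2\cap\OO^2=\Z^2$.

\begin{lemma}\label{lemma:theta}
For every free Borel action of $\Z^2$ on $X$ there is a Borel map $\theta\colon X\to\Sol$ such that $\theta(x+e_i)-\theta(x)$ always lies in $\R^2$, within $10^{-4}$ of $e_i/100$.
\end{lemma}
\begin{proof}
\emph{Markers.} Put $r_{-1}=1$ and $r_k=10^6\,4^kr_{k-1}$ for $k\geq0$. Take a maximal Borel set with pairwise distances greater than $r_k$. Split it into Borel sets $M_k^1,\dots,M_k^q$ with pairwise distances greater than $10r_k$; by volume counting, $q$ can be chosen independently of $k$. For each $x$ there is $j$ with $\liminf_k\operatorname{dist}(x,M_k^j)/r_k\leq1$, and this condition depends only on the orbit of $x$. After splitting $X$ into $q$ invariant Borel parts, we may assume that one $j$ works for all $x$. We call the points $y\in M_k^j$ \emph{markers of rank} $\rk y=k$, treating markers of different ranks as distinct, and write $N_y=\Ball(y,3r_k)$.

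Let $E_k$ be the smallest equivalence relation such that each $N_y$ with $\rk y<k$ lies in one class. Its classes have diameter at most $7r_{k-1}$. Indeed, if this holds for $k$, then no $E_k$-class meets two balls $N_y$ of rank $k$, so the $E_{k+1}$-classes have diameter at most $6r_k+14r_{k-1}\leq7r_k$.

\emph{Bump functions.} For a marker $y$ of rank $k$ and $x$ in its orbit, let
\[
\beta_y(x)=\min_{x'\mathrel{E_k}x}\ \max\bigl\{0,\ \min\{1,\ 3-\|x'-y\|/r_k\}\bigr\},
\]
and let $\beta_y=0$ on other orbits. This function vanishes outside $N_y$, equals $1$ on $\Ball(y,3r_k/2)$, and satisfies
\begin{equation}\label{eq:grad}
|\beta_y(x+e_i)-\beta_y(x)|\leq15r_{k-1}/r_k=15\cdot10^{-6}\,4^{-k}.
\end{equation}
By construction,
\begin{equation}\label{eq:const}
\beta_z\text{ is constant on }N_y\text{ whenever }\rk z>\rk y.
\end{equation}
The \emph{core} of $y$ is $\beta_y^{-1}(1)$. Cores of equal rank are disjoint, and every finite subset of an orbit lies in cores of arbitrarily large rank. Let $y^+$ be the marker of least rank above $\rk y$ whose core contains $y$.

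\emph{Corrections.} For each marker $y$ of rank $k$ we choose $t_y\in[0,2^k)^2$ so that
\begin{equation}\label{eq:t}
\frac{y-y^+}{100}+\sum_{k\leq\rk z<\rk y^+}t_z\beta_z(y)\in2^k\Z^2.
\end{equation}
The terms of rank $k$ contribute exactly $t_y$. If any other $z$ contributes, then $k<\rk z<\rk y^+$ and $y\in N_z$, so $z^+=y^+$ by \eqref{eq:const}. Thus \eqref{eq:t} defines $t_y$ in a Borel way, by recursion on $\rk y^+-\rk y$.

For $x$ in the core of $y$, put
\[
\theta_y(x)=\frac{x-y}{100}+\sum_{\rk z<\rk y}t_z\beta_z(x)\in\R^2.
\]
By \eqref{eq:const}, $y^+$ is the marker of next higher rank whose core contains $x$. Also $\beta_z(x)=\beta_z(y)$ whenever $\rk z\geq\rk y$. Hence $\theta_{y^+}(x)-\theta_y(x)$ is the left side of \eqref{eq:t}. So, as $y$ runs through the markers whose cores contain $x$, the points $\theta_y(x)$ converge in $\Sol$ to a point $\theta(x)$. Using cores that contain both $x$ and $x+e_i$, we get
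\[
\theta(x+e_i)-\theta(x)=\frac{e_i}{100}+\sum_zt_z\bigl(\beta_z(x+e_i)-\beta_z(x)\bigr).
\]
At most one marker of each rank contributes. By \eqref{eq:grad}, the sum converges in $\R^2$ and has norm at most $\sum_k15\cdot10^{-6}\,2^{-k}<10^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
Take $\theta$ from Lemma~\ref{lemma:theta}. For $x,y$ in one orbit,
\begin{equation}\label{eq:bilip}
\bigl\|100(\theta(y)-\theta(x))-(y-x)\bigr\|\leq\|y-x\|/50.
\end{equation}
Fix an orbit. It is mapped into a coset of $\R^2$, which meets $\OO^2$ in a coset $L$ of $\Z^2$. Let $u\in L$. If $\|\theta(x)-u\|>1/100$, then a suitable unit step from $x$ lowers the $\ell_1$-norm of $\theta(x)-u$ by at least $0.009$. So the points $x$ of the orbit with $\|\theta(x)-u\|\leq1/100$ form a nonempty set, which is finite by \eqref{eq:bilip}. Let $x_u$ be its lexicographically least element.

Put $G=\{x_u\}$, $S^px_u=x_{u+p}$, and $\zeta(x_u)=u$. These objects are Borel. Conditions \ref{G1} and \ref{G2} follow from \eqref{eq:bilip}, and \ref{G3} is immediate. Finally, for $i=1,2$, add $1/3\in\OO$ to the $i$th entry of $\zeta$ on the orbits where that entry is an integer.
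\end{proof}

\section{Tilings that pass messages}\label{sec:tilings}

\noindent The constructions in this section follow the hierarchical tilings of Robinson \cite{Rob71} and of Durand, Romashchenko, and Shen \cite{DRS12}. We give direct proofs because we must also choose the tilings in an equivariant Borel way.

Given $\zeta\in\OO^2$, an \emph{$n$-cell} is a square $p+\{0,\dots,2^n-1\}^2$ with $\zeta+p\in2^n\OO^2$. Each $(n+1)$-cell has four \emph{children}. An \emph{$n$-block}, or a block of \emph{rank} $n$, is a $2n$-cell. Each $(n+1)$-block consists of sixteen $n$-blocks, its \emph{subblocks}.

A \emph{decoration} is a point $\zeta$ together with a labeling of its cells, or of its blocks, by elements of a fixed countable set. The group $\Z^2$ acts on decorations by shifting. An SFT $Y$ \emph{presents} a set $\mathcal D$ of decorations if there is an equivariant Borel map $Y\to\mathcal D$ such that
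\begin{itemize}[label=--]
\item the label of the $0$-cell $\{p\}$ is a specified function of the symbol at $p$; and
\item the map has an equivariant Borel right inverse on the decorations with regular $\zeta$.
\end{itemize}

\subsection{Cell rules}

A \emph{cell rule} consists of a finite label set, a subset of labels allowed on $0$-cells, and three binary relations, to be satisfied by horizontally adjacent $n$-cells, by vertically adjacent $n$-cells, and by parent--child pairs. We always let the label of a cell include its \emph{address} in $\{0,1\}^2$, that is, its position in its parent. Accordingly, the horizontal relation flips exactly the first entry of the address, and the vertical relation flips exactly the second.

\begin{lemma}\label{lemma:cells}
From a cell rule one can compute an SFT presenting the decorations that obey it.
\end{lemma}
\begin{proof}
Draw $p\in\Z^2$ as the square $p+[0,1]^2$, and draw all horizontal and vertical lines with coordinate in $\frac12\Z$. Given $\zeta$, the \emph{level} of the vertical line with abscissa $\xi$ is the $2$-adic valuation of $2\zeta_1+2\xi$, and similarly for horizontal lines. Lines of level $n$ pass through the centers of the $n$-cells, whose sides lie on lines of higher level. The lines of level $0$ are those with noninteger coordinate.

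A configuration gives each crossing a \emph{type} in $\{-2,\dots,2\}$, and each segment between consecutive crossings a label and a \emph{counter} in $\{0,1,2,3\}$. This is a finite amount of data per unit square. The \emph{intended} type is the level of the vertical line minus that of the horizontal line, truncated to $[-2,2]$. A segment of level $n$ is intended to carry the label of the $n$-cell containing it. Its intended counter is $0$ if $n=0$, and otherwise tells which quarter of the way across that cell it lies in.

Consider a crossing of type $t$. Let the segments to its left and right carry $(\lambda,s)$ and $(\lambda',s')$, and let the segment above it have label $\mu$. We impose these rules.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $t\leq0$, then $\lambda'=\lambda$. If $t=0$, then also $\lambda=\mu$.
\item\label{T2} If $t\geq1$, then $(\lambda,\lambda')$ is in the horizontal relation. Further, $t=1$ exactly when the address of $\lambda$ has first entry $0$, and then $\lambda$ and $\lambda'$ are allowed children of $\mu$.
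\item\label{T3} On a noninteger horizontal line, $\lambda$ is allowed on $0$-cells and $s=0$. We have $t=0$ if the vertical line is also noninteger, and $t\geq1$ otherwise.
\item\label{T4} On an integer horizontal line, $s'=s$ if $t=-2$; $(s,s')\in\{(0,1),(2,3)\}$ if $t=-1$; $(s,s')=(1,2)$ if $t=0$; and $(s,s')=(3,0)$ if $t\geq1$.
\end{enumerate}
We also impose the mirror images of these rules on vertical lines, with $-t$ in place of $t$. For regular $\zeta$ all levels are finite, and the intended configuration satisfies the rules. This will be the right inverse.

Now take any configuration satisfying the rules. We define $\zeta\bmod2^n$ by induction on $n$, so that every crossing on a line of level less than $n$ has its intended type. Note that $\zeta\bmod 2^n$ determines the $n$-cells and the lines of levels $0,\dots,n$. There is nothing to do for $n=0$.

Suppose stage $n$ is complete. We claim that a horizontal line of level $n$ has type $0$ where it meets vertical lines of level $n$, and positive type where it meets those of higher level. For $n=0$ this is \ref{T3}. For $n\geq1$, its crossings with lines of level at least $n$ alternate with crossings of type $-1$, and all its other crossings have type $-2$. By \ref{T4}, the crossings with lines of level at least $n$ have alternately type $0$ and positive type. Symmetrically, the corresponding crossings on a vertical line of level $n$ have nonpositive type. So two lines of level $n$ cross with type $0$, and the claim follows by alternation. Its mirror image holds too.

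By \ref{T1}, the segments of level $n$ inside an $n$-cell share a label, which we assign to that cell. By \ref{T2}, adjacent cells satisfy the required relations. Their addresses therefore group them uniquely into $(n+1)$-cells, which defines $\zeta\bmod2^{n+1}$. By \ref{T2} again, all crossings on lines of level $n$ have their intended types. This completes the induction. The parent--child relation holds by \ref{T2}, and the resulting map to decorations is Borel and equivariant.
\end{proof}

\subsection{Message systems}

Let $A$ be a finite set of binary words, and let $\mathcal R$ be a $17$-ary relation on binary words. A \emph{message system} is a decoration that gives each block $B$ a word $m(B)$, such that $m(B)\in A$ for $0$-blocks, and
\[
\mathcal R(m(B),m(B_1),\dots,m(B_{16}))
\]
holds for every other block $B$, where $B_1,\dots,B_{16}$ are its subblocks in a fixed order.

\begin{lemma}\label{lemma:messages}
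Suppose we are given $A$, a Turing machine deciding $\mathcal R$ with a polynomial bound on its running time, and a polynomial in $n$ bounding the length of messages of $n$-blocks in all message systems. Then we can compute an SFT presenting the message systems.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:cells}, it suffices to encode message systems by a cell rule so that the messages determine all the labels. Labels may record whether a cell is a $0$-cell, and may hold copies of data from its children and neighbors. So a cell rule can express any constraint on a cell, its children, and its neighbors. The \emph{board} of an $n$-block is the $2^n\times2^n$ array of $n$-cells in it.

\emph{Marking the boards.} Give each cell a horizontal \emph{flag} (on or off) and a horizontal \emph{index} in $\Z/4\Z$, both equal for vertical neighbors. As we move right, the index increases by $1$ on entering a flagged cell and is otherwise unchanged. All $0$-cells are flagged. A flagged cell of index $0$ must be a left child. An $(n+1)$-cell is flagged exactly when its left children are flagged and have index $0$.

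By induction, the abscissas of the left sides of flagged $n$-cells form a coset $F_n$ of $4^n\Z$, and $F_{n+1}\subseteq F_n$. The abscissas of the sides of $n$-blocks also form a coset of $4^n\Z$. This coset contains $F_{2n}\subseteq F_n$, so it equals $F_n$. Thus the flags mark the left column of each board, and the index of an $n$-cell gives the horizontal position of its $n$-block within the $(n+1)$-block. Conversely, this marking satisfies the rules. Add vertical flags and indices in the same way. All further constraints between neighbors apply only within a board.

\emph{Writing the messages.} Compute a constant $C$ such that, for every $n$, the number $C2^n$ exceeds the length of the message of an $n$-block and the time needed to check $\mathcal R$ at that block. Each cell holds $C$ symbols from $\{0,1,\square\}$, constant along each column of its board. A row must spell a binary word followed by one or more blanks $\square$. This word is the message, and for $0$-blocks it must lie in $A$.

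A cell that has children carries four more tracks, each of $2C$ symbols and two flags, also constant along the columns of the board. If a child has vertical index $r$, then its symbols and horizontal flag must be copied to the corresponding half of track $r$. As a result, each row of the board of $B$ contains $m(B),m(B_1),\dots,m(B_{16})$, with the start of each word marked.

\emph{Checking $\mathcal R$.} We may assume that the machine has a read-only head for each of its $17$ inputs. Start these heads at the marks in the bottom row, and keep the work tapes on further tracks. Write successive configurations upward, with $C$ time steps per row and $C$ tape squares per cell. At each time step, the state and the scanned symbols are required to be constant across the board and are verified at the heads. This makes each transition a local constraint. Heads may not leave the board, halting configurations are repeated, and the top row must end in an accepting state. These constraints force $\mathcal R$ to hold. By the choice of $C$, every message system has exactly one such encoding.
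\end{proof}

\section{Proof of Theorem~\ref{theo:red}}\label{sec:red}

\subsection{Slopes}

Consider a free action of $\Z^2$ on $X$ with a grid and a coordinate $\zeta$. Identifying each $S$-orbit with $\Z^2$ divides $G$ into blocks. Let $o(B)\in G$ be the lower left corner of a block $B$. The set $O_n$ of corners of $n$-blocks decreases with $n$, and its points are at least $80\cdot4^n$ apart by \eqref{eq:sep}.

Let $G^+$ be the set of $x\in G$ such that neither entry of $\zeta(x)$ is a negative integer. It is a union of blocks, it meets every orbit, and any two of its points in the same orbit lie in a common block. If $\zeta$ is regular, then $G^+=G$. A \emph{chain} for $x\in X$ is a sequence of blocks $B_0\subset B_1\subset\cdots$ in $G^+$ and in the orbit of $x$, with $B_n$ of rank $n$. Any two chains for $x$ eventually coincide.

For $x\in X$, and for a block $B$ of rank $n\geq2^k$, define nonempty subsets of $(\Z/2^k\Z)^2$ by
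\begin{align*}
C_k(x)&=\{o(B')-x\bmod2^k:B'\subseteq G^+\text{ is a $2^k$-block in the orbit of }x\},\\
C_k(B)&=\{o(B')-o(B)\bmod2^k:B'\subseteq B\text{ is a $2^k$-block}\}.
\end{align*}
Then $C_k(x+v)=C_k(x)-v$. Since these sets are finite, for any chain $(B_n)$ for $x$,
\begin{equation}\label{eq:stab}
C_k(B_n)\text{ is a translate of }C_k(x)\text{ for all large }n.
\end{equation}
The \emph{slopes} of a set $C\subseteq(\Z/2^k\Z)^2$ form the clopen set
\[
\Sl(C)=\{a\in\OO:C+(-a,1)=C\},
\]
which does not change when $C$ is translated. The closed set $\Sl(x)=\bigcap_k\Sl(C_k(x))$ depends only on the orbit of $x$.

For $a\in\OO\setminus\mathbb Q$, let $W_a$ be the space $\OO$ with the free minimal action in which $v\in\Z^2$ acts by adding $v_1+av_2$. The next lemma shows that every grid on $W_a$ reveals $a$. A \emph{phase} on an invariant Borel set is a Borel map $\psi$ to $\Z/3\Z$ with $\psi(x+v)=\psi(x)+v_1$.

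\begin{lemma}\label{lemma:slopes}
Let $X$ be $2^\G$, where $\G\geq\Z^2$, or $W_a$. No nonmeager $\Z^2$-invariant Borel subset of $X$ has a phase. Given any Borel grid with a Borel coordinate on a comeager invariant Borel set where $\Z^2$ acts freely, for comeager many $x$ we have
\[
\Sl(x)=\OO\quad\text{if }X=2^\G,\qquad\qquad\Sl(x)=\{a\}\quad\text{if }X=W_a.
\]
\end{lemma}
\begin{proof}
We use the topological zero-one law \cite[Theorem~8.46]{Kec95}. In both cases, the vector $(3,0)$ acts topologically transitively. A phase, extended by a dummy value, is invariant under this vector, so it is constant on a comeager set. As $(1,0)$ changes every genuine value, the constant is the dummy value.

The function $C_k$ is invariant under $(2^k,0)$. On $2^\G$ this vector acts topologically transitively, so $C_k$ is generically constant. Its generic value equals all its translates, and so $\Sl(x)=\OO$.

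On $W_a$, the vector $(2^k,0)$ acts minimally on each coset of $2^k\OO$. So on an invariant comeager set, $C_k(x)$ depends only on $x\bmod2^k$. A vector $v\equiv(-a,1)\pmod{2^k}$ preserves $x\bmod2^k$, whence $C_k(x)-v=C_k(x)$. Thus $a\in\Sl(x)$ generically.

Choose open sets $V_n$ that differ from $O_n$ by meager sets. Take $x$ with $a\in\Sl(x)$ whose orbit $[x]$ avoids every $V_n\triangle O_n$. Suppose that $a'\in\Sl(x)\setminus\{a\}$, and let $m$ be the valuation of $a-a'$. Each $C_k(x)$ is invariant under $(a-a',0)$, hence under $(2^m,0)$. So for $k>m$, the image of $O_{2^k}\cap[x]$ in $\OO/2^k\OO$ contains the image of some coset of $2^m\OO$. One coset $V$ serves for infinitely many $k$. Since the sets $O_n$ decrease, every set $O_n\cap[x]\cap V$ is dense in $V$. Hence $V_n\cap V$ is open and dense in $V$, and the open set $V_n\cap(V_n-2^m)$ is nonempty. It meets the dense orbit $[x]$, giving two points of $O_n$ that differ by the vector $(2^m,0)$. For large $n$ this is impossible.
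\end{proof}

\subsection{The subshift $\Omega_P$}

From the index of $P$, compute a decidable tree $T$ of pairs of sequences whose set of branches is $P$. For $a\in\OO$ with binary digits $a_0,a_1,\dots$, put $\ev(a)=(a_0,a_2,a_4,\dots)\in2^\N$.

A \emph{parameter} is a triple $w=(K,a,u)\in\N\times\OO\times\N^\N$, coded by the binary sequence
\[
0^K1\ \ a_0\ 0^{u_0}1\ \ a_1\ 0^{u_1}1\ \cdots.
\]
It is \emph{valid} for $x$ if
\[
\bigcap_{k\leq K}\Sl(C_k(x))=\0,\qquad\text{or}\qquad a\in\Sl(x)\ \text{ and }\ (\ev(a),u)\in P.
\]
We want every coloring to exhibit a valid parameter. No finite part of an orbit can certify validity, so we arrange that a coloring which postpones the verification forever produces a phase. Weilacher \cite{Wei26} uses proper $2$-coloring as a deterrent in a similar way.

The message of an $n$-block $B$ consists of the following data, in a fixed binary format:
\begin{itemize}[label=--]
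\item the number $n$ in unary, and the vectors $d_i(B)=S_i^{4^n}o(B)-o(B)$ for $i=1,2$;
\item the sets $C_k(B)$ for $2^k\leq n$;
\item a binary word $s(B)$ of length $n$, and elements $\phi_0(B),\dots,\phi_n(B)$ of $\Z/3\Z$.
\end{itemize}
Say that $B$ \emph{passes test $j$} if $s(B)$ is long enough to specify $K$, the first $2j$ digits of $a$, and $u|j$; if $2^{\max\{j,K\}}\leq n$; and if one of the following holds:
\begin{itemize}[label=--]
\item $\bigcap_{k\leq K}\Sl(C_k(B))=\0$; or
\item $a\in\Sl(C_k(B))$ for all $k\leq j$, and the algorithm for $T$ accepts $(\ev(a)|j,u|j)$ within $n$ steps.
\end{itemize}

The vectors $d_i(B)$, and the offsets $o(B')-o(B)$ of the subblocks $B'$ of $B$, are sums of vectors $d_1,d_2$ of subblocks. The set $C_k(B)$ is $\{0\}$ if $n=2^k$, and is the union of the sets $C_k(B')+(o(B')-o(B))$ if $n>2^k$. The relation $\mathcal R$ checks the format, checks that the rank increases by one, and checks that $d_i(B)$ and $C_k(B)$ are given by these formulas. For each subblock $B'$ it also checks that $s(B)$ extends $s(B')$, and that for every $j<n$,
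\begin{equation}\label{eq:phase}
B\text{ passes test }j\qquad\text{or}\qquad\phi_j(B')=\phi_j(B)+(o(B')-o(B))_1\pmod3.
\end{equation}
Let $A$ be the finite set of messages of rank $0$ with $\|d_i-100e_i\|\leq10$.

Messages of $n$-blocks have length $O(n^2+1)$, and $\mathcal R$ is decidable in polynomial time, with bounds computable from the index of $P$. Let $Y$ be the SFT given by Lemma~\ref{lemma:messages}. An \emph{$\Omega_P$-coloring} consists of a grid $(G,S)$ together with a $Y$-coloring of the action $S$ on $G$, such that the vectors $d_i$ in the message of each $0$-block $\{x\}$ equal $S_ix-x$. These conditions are local, so they define an SFT $\Omega_P$ computable from the index of $P$. By induction on rank, in an $\Omega_P$-coloring all recorded values $d_i(B)$ and $C_k(B)$ are the true ones.

\begin{lemma}\label{lemma:build}
Let $\Z^2$ act freely and in a Borel way on $X$, and fix a Borel grid with a regular Borel coordinate. There is a Borel function $F(x,w)$ such that whenever $w$ is valid for $x$, the map $F(\cdot,w)$ is an $\Omega_P$-coloring of the orbit of $x$.
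\end{lemma}
\begin{proof}
Let $w$ be valid for an orbit. For an $n$-block $B$ in it, let $s(B)$ be the first $n$ bits of the code of $w$. By \eqref{eq:stab}, each test is passed by all sufficiently large blocks containing $B$. For $j\leq n$, let $\widehat B\supseteq B$ be the smallest block that is a subblock of a block passing test $j$, and put $\phi_j(B)=(o(B)-o(\widehat B))_1\bmod3$. If $B$ fails test $j$ and $B'$ is a subblock of $B$, then $\widehat{B'}=\widehat B$. Hence \eqref{eq:phase} holds, and we have a message system. Apply the equivariant right inverse from Lemma~\ref{lemma:messages}. Every step is Borel in $(x,w)$.
\end{proof}

\begin{lemma}\label{lemma:read}
A Borel $\Omega_P$-coloring of a free Borel action of $\Z^2$ on $X$ determines a Borel grid with a Borel coordinate, and a partition $X=X'\sqcup X''$ into invariant Borel sets. There is an invariant Borel map assigning a valid parameter to each point of $X'$, and there is a phase on $X''$.
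\end{lemma}
\begin{proof}
The coloring gives a grid and, through $Y$, a coordinate and messages. Let $(B_n)$ be a chain for $x$. Put $x\in X'$ if every test is passed by infinitely many $B_n$. In this case $\bigcup_ns(B_n)$ codes a parameter $(K,a,u)$ that depends only on the orbit. Suppose $\bigcap_{k\leq K}\Sl(C_k(x))\neq\0$. Then \eqref{eq:stab} shows that for every $j$ we have $a\in\Sl(C_j(x))$ and $(\ev(a)|j,u|j)\in T$. So the parameter is valid.

For $x\in X''=X\setminus X'$, let $j$ be the least test passed by only finitely many $B_n$. By \eqref{eq:phase}, the sequence $\phi_j(B_n)+(x-o(B_n))_1\bmod3$ is eventually constant. Its eventual value defines a phase.
\end{proof}

\subsection{The three equivalences}

\begin{proof}[Proof of Theorem~\ref{theo:red}]
A map is an $\Omega_P$-coloring of a $\G$-action exactly when it is one for the restriction to $\Z^2$. Also, each free continuous $\Z^2$-action is a clopen $\Z^2$-invariant part of a free continuous $\G$-action, namely the induced one. So in \ref{ii}, \ref{iii}, and the last assertion we may assume $\G=\Z^2$.

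\ref{i} Suppose $(z,u)\in P$, and choose $a$ with $\ev(a)=z$. Apply Proposition~\ref{prop:grid} to the comeager part of $2^\G$ on which $\Z^2$ acts freely. By Lemma~\ref{lemma:slopes}, the parameter $(0,a,u)$ is valid for comeager many $x$, so Lemma~\ref{lemma:build} gives a Baire measurable coloring. Conversely, given such a coloring, Lemmas~\ref{lemma:read} and~\ref{lemma:slopes} give a point $x$ with a valid parameter and $\Sl(x)\neq\0$. Hence $P\neq\0$.

\emph{Sufficiency in \ref{ii} and \ref{iii}.} Let $g$ be a uniformization of $P$. Given a free Borel action, fix a grid and a coordinate as in Proposition~\ref{prop:grid}. If $\Sl(x)=\0$, then by compactness there is a least $K$ with $\bigcap_{k\leq K}\Sl(C_k(x))=\0$, and we put $w(x)=(K,0,0)$. Otherwise let $a$ be the element of $\Sl(x)$ with lexicographically least digit sequence, which is a Borel function of $x$, and put $w(x)=(0,a,g(\ev(a)))$. The map $w$ is invariant and its values are valid, so $f(x)=F(x,w(x))$ is an $\Omega_P$-coloring.

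If $g$ is Borel, then so is $f$. If all sections of $P$ are nonempty, the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec95} provides $g$ measurable for the $\sigma$-algebra generated by the analytic sets. Then $f$ is measurable in the same sense, and in particular Baire measurable.

\emph{Necessity in \ref{ii}.} For $z\in2^\N$, let $a(z)\in\OO$ have $\ev(a(z))=z$, with its odd-indexed digits given by a fixed sequence that is not eventually periodic. Then $a(z)\notin\mathbb Q$. Given a Baire measurable $\Omega_P$-coloring of $W_{a(z)}$, Lemmas~\ref{lemma:read} and~\ref{lemma:slopes} show that comeager many $x$ have a valid parameter $(K,a,u)$ and satisfy $\Sl(x)=\{a(z)\}$. For these $x$, validity forces $a=a(z)$ and $u\in P_z$.

\emph{Necessity in \ref{iii}.} Take a Borel $\Omega_P$-coloring of the free action on $2^\N\times\OO$ whose fiber over $z$ is $W_{a(z)}$. Let $u(z,x)$ be the last entry of the Borel parameter from Lemma~\ref{lemma:read}. As above, for each $z$ it is defined and lies in $P_z$ for comeager many $x$. Being invariant, it takes a single value $g(z)$ on a comeager set of $x$. The graph of $g$ is Borel by \cite[Theorem~16.1]{Kec95}, so $g$ is a Borel uniformization of $P$.
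\end{proof}

\section{Proof of Theorem~\ref{theo:sft}}\label{sec:sft}

\noindent Let $\G=\Z^d$ with $d\geq2$.

\subsection{Upper bounds}

Let $\Omega$ be given by $(A,W,\mathcal A)$, and let $Z\subseteq(2^\N)^\G$ be closed and invariant. Code $Z$ by the set of basic clopen sets that meet it. Then $Z$ has a Baire measurable $\Omega$-coloring if and only if there are pairwise disjoint relatively open sets $U_\lambda\subseteq Z$, $\lambda\in A$, with dense union, such that
\[
\bigcap_{\gamma\in W}\gamma^{-1}U_{\phi(\gamma)}=\0\qquad\text{for all }\phi\in A^W\setminus\mathcal A.
\]
This condition on the sets $U_\lambda$ is arithmetical in the codes. Taking $Z$ to be a copy of $2^\G$ shows that $\BS(\G)$ is $\Sigma^1_1$.

In a free continuous action on a Polish space, remove all translates of the boundaries of the sets in a countable basis. What remains is comeager and embeds equivariantly and homeomorphically in $(2^\N)^\G$, as a comeager subset of its closure. So $\Omega\in\BAIRE(\G)$ exactly when the condition above can be met for every $Z$ in which the points with trivial stabilizer are dense. This property of $Z$ is arithmetical: for each $\gamma\neq\mathbf1$, every basic set meeting $Z$ must contain one that meets $Z$ and is disjoint from its $\gamma$-translate. Hence $\BAIRE(\G)$ is $\Pi^1_2$.

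Every free Borel action has an equivariant Borel map to the free part of $(2^\N)^\G$. So $\Omega\in\BOREL(\G)$ exactly when there are Borel codes for the color classes of an $\Omega$-coloring of that free part. Being such a tuple of codes is $\Pi^1_1$, so $\BOREL(\G)$ is $\Sigma^1_2$.

\subsection{Lower bounds}

By the normal form theorems, every $\Sigma^1_1$ subset of $\N$ has the form $\{e:P^e\neq\0\}$, and every $\Pi^1_2$ subset has the form $\{e:\forall z\ P^e_z\neq\0\}$, for uniformly $\Pi^0_1$ sets $P^e\subseteq2^\N\times\N^\N$. So Theorem~\ref{theo:red}\ref{i} and~\ref{ii} give the first two lower bounds. The third follows from Theorem~\ref{theo:red}\ref{iii} and the next lemma, a lightface form of a theorem of Adams and Kechris \cite{AK00}. We include a proof to make the uniformity explicit.

\begin{lemma}
For every $\Sigma^1_2$ set $E\subseteq\N$ there are uniformly $\Pi^0_1$ sets $P^e\subseteq2^\N\times\N^\N$ such that $e\in E$ if and only if $P^e$ has a Borel uniformization.
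\end{lemma}
\begin{proof}
There are linear orders $<_{e,c}$ on $\N$, uniformly computable from $e\in\N$ and $c\in2^\N$, such that $e\in E$ if and only if some $<_{e,c}$ is a well-order. Let $Q^e$ be the set of pairs $(z,(c,H))$, where $H=(H_i)_{i\in\N}$ is a sequence of subsets of $\N$ satisfying
\[
H_i=\Bigl(z\oplus c\oplus\bigoplus_{j<_{e,c}i}H_j\Bigr)'\qquad\text{for all }i.
\]
Here the prime is the Turing jump. These sets are uniformly $\Pi^0_2$. Appending to $(c,H)$ the function that lists the least witnesses of the existential quantifier gives uniformly $\Pi^0_1$ sets $P^e$. That function is Borel in $(z,c,H)$, so $P^e$ has a Borel uniformization exactly when $Q^e$ does.

If $<_{e,c}$ is a well-order, transfinite recursion defines $H$ as a Borel function of $z$, which uniformizes $Q^e$. Conversely, suppose $e\notin E$ and $Q^e$ has a Borel uniformization. It is $\Delta^1_1(z)$ for some $z$, so its value $(c,H)$ at that $z$ is hyperarithmetic in $z$. Take a $<_{e,c}$-descending sequence $(i_n)$. Then $z\leq_TH_{i_n}$ and $H_{i_{n+1}}'\leq_TH_{i_n}$ for all $n$. By the theorem of Enderton and Putnam \cite{EP70}, relativized to $z$, each term of a sequence with these two properties computes every set hyperarithmetic in $z$. Hence $H'\leq_TH_{i_0}\leq_TH$, a contradiction.
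\end{proof}

This completes the proof of Theorem~\ref{theo:sft}.

\end{document}
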